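\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{remark}{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\MMS}{\mathsf{MMS}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}

\title{On Deterministic Truthful Guarantees for Indivisible Bads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When $m$ indivisible bads are divided among $n$ agents with known additive disutilities, every agent can be guaranteed Hill's share, which is within a factor of two of her MinMaxShare. When disutilities are private, the best published deterministic truthful mechanism loses a factor $O(\log(m/n))$ against either share, and constant factors have been obtained only with lotteries. We show that lotteries are not needed when $m$ is polynomial in $n$: a deterministic truthful mechanism without money allocates all bads and gives every agent at most a constant times her MinMaxShare, and hence at most a constant times Hill's share. More generally, for $n\le m\le 2^{\sqrt n}$, every agent receives either a single bad or at most $O(\log m/\log n)$ times her proportional share. The proof replaces random choices by seeds that teams of agents select for one another from a tournament. The result is existential: the constant is very large and we give no polynomial-time implementation.
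\end{abstract}

\section{Introduction}

A set of indivisible bads, such as chores, must be divided among $n$ agents who have equal responsibilities and additive disutilities. A \emph{guarantee} tells each agent the largest disutility she may have to bear, whatever the preferences of the others. Scale her total disutility to $1$, and let $\alpha$ be the disutility of her worst bad. No guarantee can be below $\max\{\alpha,\frac1n\}$, because everybody else may have the same preferences as she does.

The usual benchmark is the MinMaxShare, the version for bads of the share of Budish \cite{Budish}. It is the disutility of the worst bundle in the agent's best partition, and it cannot always be guaranteed \cite{ARSW}. Following Hill \cite{Hill}, Li, Moulin, Sun and Zhou \cite{LMSZ} computed the largest MinMaxShare that is consistent with a given $\alpha$, called \emph{Hill's share}, and proved that its monotone cover is a guarantee. Li, Li and Liu \cite{LLL} then proved this for Hill's share itself.

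These results assume that the disutilities are known. In practice the agents report them, and a guarantee computed from a strategic report says little about the true burden. Li et al.\ \cite{LMSZ} therefore asked for truthful mechanisms that achieve Hill's share or an approximation of it, and the question is raised again in \cite{LLL}. Hill's share lies between the MinMaxShare and twice that value \cite{LMSZ}, so up to a constant factor this is also the question of approximating the MinMaxShare truthfully.

Aziz, Li and Wu \cite{ALW} gave a deterministic truthful mechanism for $m$ bads with ratio $O(\log(m/n))$, in which the agents take turns to pick prescribed numbers of bads. To our knowledge no better deterministic bound has been published. For two agents, determinism is a severe restriction: the optimal ratio is $2-1/\lfloor m/2\rfloor$ \cite{LTWWYZ}, hardly better than giving everything to one agent. Lin, Tao, Wu and Zhang \cite{LTWZ} recently obtained a constant ratio for every $n$. Their mechanism is a lottery and is truthful only in expectation, so its incentives rely on risk neutrality.

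\subsection{Our Problem and Results}

We study deterministic mechanisms that use no money, allocate every bad, and make truthful reporting a dominant strategy on the full additive domain. Theorem \ref{thm:main} gives such a mechanism with the guarantee
\[
\max\Big\{\alpha,\ O\Big(\frac{\log m}{\log n}\Big)\cdot\frac1n\Big\}
\qquad\text{whenever } n\le m\le 2^{\sqrt n}.
\]
In particular, \emph{if $m$ is polynomial in $n$, then Hill's share and the MinMaxShare are approximated within a constant factor} (Corollary \ref{cor:main}). This is optimal up to the value of the constant. For comparison, the ratio in \cite{ALW} is already of order $\log n$ when $m=n^{1.01}$, and no mechanism that serves the agents one after another can do better (Remark \ref{rem:seq}).

The main step is Theorem \ref{thm:partial}. It gives a truthful mechanism that charges each agent a constant multiple of her proportional share and allocates all but a polynomially small fraction of the objects. Its proof has two parts. The first is a picking procedure that is truthful and safe for every value of its random seeds, and that allocates almost everything for most values. The second is a way to extract the seeds from the reports, so that they work at every profile and nobody can influence her own seeds.

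\subsection{More Relevant Literature}

Without incentive constraints, a $\frac{13}{11}$-approximation of the MinMaxShare always exists \cite{HS}, and ratios approaching $1$ are possible with many agents \cite{LLTWZ}. With truthfulness in expectation, the ratio $1.97$ can be achieved in every outcome, while no ratio below $\frac{13}{12}$ can \cite{LTWZ}. For goods, a deterministic truthful mechanism that allocates everything to two agents guarantees only an $O(1/m)$ fraction of the MaxMinShare \cite{ABCM}.

Several ingredients of our proof come from elsewhere. Aggarwal et al.\ \cite{AFGHIS} used the other agents' reports in place of random bits, through hat guessing games, to derandomise auctions of digital goods. In that setting the supply is unlimited, whereas our bundles must partition the bads. Letting one set of agents decide for another is familiar from impartial selection \cite{AFPT}. The tournaments we use are due to Erd\H{o}s \cite{Erdos}, and shrinking a seed space by sampling follows Newman \cite{Newman}. Using the distance to a bad input as a stable statistic is an idea from differential privacy \cite{DL}. Rounding to shifted grids is borrowed from consensus estimates \cite{GH}.

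\section{Preliminaries}

Write $[k]=\{1,\dots,k\}$. There are $n$ agents and a set $M$ of $m$ bads. Agent $i$ has a nonnegative additive disutility $v_i$ with $v_i(M)=1$, and $\alpha_i=\max_{e\in M}v_i(e)$. Her MinMaxShare $\MMS_n(v_i)$ is the minimum of $\max_k v_i(B_k)$ over all partitions $(B_1,\dots,B_n)$ of $M$. Hill's share $\Delta_n^{\oplus}(\alpha)$ is the largest MinMaxShare of a normalised disutility whose worst bad has disutility $\alpha$. Clearly
\begin{equation}\label{eq:basic}
\max\{\alpha_i,1/n\}\le \MMS_n(v_i)\le\Delta_n^{\oplus}(\alpha_i).
\end{equation}

A \emph{mechanism} maps each profile $\bv=(v_1,\dots,v_n)$ of reports to a partition $(A_1(\bv),\dots,A_n(\bv))$ of $M$. A \emph{partial mechanism} returns disjoint bundles that need not cover $M$. Both are deterministic. They are \emph{truthful} if $v_i(A_i(\bv))\le v_i(A_i(v_i',\bv_{-i}))$ for all $i$, $\bv$ and $v_i'$. This holds whenever each agent receives a bundle of least reported disutility from a \emph{menu} of bundles that does not depend on her own report.

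We use two standard tools; see \cite{McD}. If $Z$ is a sum of independent $0/1$ variables with mean at most $\mu$, the Chernoff bounds give $\Pr[Z\ge z]\le(e\mu/z)^z$ for $z\ge\mu$, and $\Pr[Z\ge(1+\varepsilon)\mu]\le e^{-\varepsilon^2\mu/3}$ for $0<\varepsilon\le1$. If $Z$ is a function of $r$ independent variables, each of which can change it by at most $c$, McDiarmid's inequality gives $\Pr[Z\ge \mathbb{E}Z+t]\le e^{-2t^2/(rc^2)}$ for $t\ge0$.

\section{A Truthful Guarantee for Indivisible Bads}

\subsection{Main Result}

\begin{theorem}\label{thm:main}
There is an absolute constant $\kappa$ such that, for all $n\ge2$ and $n\le m\le2^{\sqrt n}$, some deterministic truthful mechanism allocates all $m$ bads and satisfies
\[
v_i(A_i)\le\max\Big\{\alpha_i,\ \kappa\cdot\frac{\log m}{\log n}\cdot\frac1n\Big\}
\]
for every agent $i$ at every profile.
\end{theorem}

\begin{corollary}\label{cor:main}
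For every $d\ge1$ there is a constant $\rho_d$ such that, for all $n$ and all $m\le n^d$, some deterministic truthful mechanism guarantees $v_i(A_i)\le\rho_d\,\MMS_n(v_i)\le\rho_d\,\Delta_n^{\oplus}(\alpha_i)$ to every agent.
\end{corollary}

The corollary follows from (\ref{eq:basic}) once two easy cases are set aside. If $m<n$, give the bads to $m$ fixed agents, one each. For the finitely many $n$ with $n^d>2^{\sqrt n}$, give everything to one agent, which has ratio at most $n$.

We obtain Theorem \ref{thm:main} by iterating the following statement. Its objects will be bundles of bads, so we call them \emph{lots}.

\begin{theorem}\label{thm:partial}
Let $K$ be a sufficiently large even integer and let $N=K^{2500}$. Suppose that $64N/K$ agents have nonnegative additive disutilities, not necessarily normalised, on a set $[N]$ of lots. There is a truthful partial mechanism that, at every profile, leaves at most $48N/K$ lots unallocated and satisfies
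\[
v_i(A_i)\le 51200\cdot\frac KN\cdot v_i([N])\quad\text{for every agent } i.
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $n$ is below an absolute constant, give everything to one agent and take $\kappa$ large enough. Otherwise let $\tau=\lceil6000\log m/\log n\rceil$, so that $\tau+1\le\sqrt n$. Form $\tau+1$ disjoint sets of $\nu=\lfloor n/(\tau+1)\rfloor$ agents each. Let $K$ be the largest even integer with $64K^{2499}\le\nu$. Since $n$ is large and $\nu\ge\sqrt n-1$, we have $\nu\le128N/K$ and $K\ge96\,n^{1/6000}$.

The mechanism has $\tau$ stages. In stage $t$, split the set $X$ of remaining bads, by a fixed rule, into $N$ possibly empty lots of size at most $\lceil|X|/N\rceil$. Apply Theorem \ref{thm:partial} with $64N/K$ agents of the $t$-th set. The number of bads that remain is at most
\[
\frac{48N}{K}\Big\lceil\frac{|X|}{N}\Big\rceil\le\max\{\nu,\ n^{-1/6000}|X|\}.
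\]
After $\tau$ stages at most $\nu$ bads remain. We give them, by a fixed rule, to distinct agents of the last set.

The reports of the last set are ignored. Every other agent takes part in at most one stage, and the lots of that stage do not depend on her report. So the mechanism is truthful. An agent of the last set has disutility at most $\alpha_i$. Any other agent has disutility at most $51200\cdot128/\nu=O(\tau/n)$.
\end{proof}

\begin{remark}\label{rem:seq}
Suppose that, for some order of the agents, each bundle depends only on the reports of its owner and her predecessors. Let $\rho<n$ be the ratio to the MinMaxShare. Give each agent in turn the uniform disutility on the $r$ bads that remain. She takes at most $\rho\lceil r/n\rceil\le\rho(r+n)/n$ of them. Following the quantity $r+n$, we get $n\ge(1-\rho/n)^n(m+n)$, so $\rho=\Omega(\min\{n,\log(m/n)\})$. This extends the lower bound for consecutive picking in \cite{ALW}. A constant ratio therefore requires agents to influence one another in a cycle.
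\end{remark}

\subsection{Roadmap for the Proof of Theorem \ref{thm:partial}}

Suppose first that random choices are allowed. We scatter the lots over many markets. Each agent picks one lot in each of at most $K$ markets, early in some and late in others. A market is too small to protect her, since she may dislike everything in it. So at each turn she may instead take an \emph{outside option}: $200$ lots from elsewhere, all of which the earlier pickers in this market would have passed over. There are enough outside options to give her the guarantee. They are also heavy enough that few are ever taken.

An outside option takes lots away from other agents, who must not be able to profit from this. We use two remedies. Agents with small markets take their options from large markets, and those lots are withdrawn before the large markets open. Agents with large markets take their options from small markets. This is much rarer, so we can afford to excuse every agent of an affected small market. Four groups arranged in a cycle ensure that nobody can trigger either remedy in her own markets.

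It remains to remove the randomness. Two sets of agents choose seeds for each other from the vertices of a tournament. Each chooses a vertex that beats all vertices that are bad for its own reports. Two vertices cannot beat each other, so at least one side receives a good seed. In fact, the profiles at which one side fails are far from those at which the other side fails. We can therefore hand the lots over from one side to the other gradually, in such a way that one report moves very few of them. We do this four times, once for each seed, which leads to sixteen teams.

\section{Allocating Almost All Lots}\label{sec:partial}

Throughout this section $K$ is large and even, and
\[
N=K^{2500},\qquad C=200,\qquad D=K^{10},\qquad h=K^4,\qquad g=K^8,\qquad\gamma=K^{-4}.
\]
We have not tried to optimise these values. Each agent ranks the lots from \emph{best} (least disutility) to \emph{worst}, breaking ties by index. For integers $a$ and $b$, the set $\langle a,b\rangle=\{x\in[N]:aN/g<x\le bN/g\}$ is called an \emph{interval}. It may be empty. There are at most $g^2$ distinct intervals.

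\subsection{Teams and Their Simulations}

The agents form $16$ \emph{teams} with the same structure. A team consists of four \emph{groups} $S_1,L_1,S_2,L_2$. Each group \emph{targets} the next one in the cycle
\[
S_1\to L_1\to S_2\to L_2\to S_1 .
\]
The groups $S_1,S_2$ have type S and parameter $s=K^{80}$. The groups $L_1,L_2$ have type L and parameter $s=K^{400}$. For a group with parameter $s$, put
\[
G=\frac{N}{4s},\qquad u=\frac{2s}{K},\qquad F=\frac{NK^{10}}{s^{1/4}} .
\]
Thus $F=NK^{-10}$ for type S and $F=NK^{-90}$ for type L. The symbols $s,G,u,F$ always refer to the group under discussion.

A group has $(G+K-1)u\le N/K$ numbered agents and $G$ \emph{markets}. Agents who belong to no group receive nothing. The \emph{pickers} of market $j\in[G]$ are the agents $(j-1)u+1,\dots,(j-1)u+2s$. In this order they hold the \emph{positions} $2s,2s-1,\dots,1$. A \emph{turn} is a pair consisting of a market and a position. The positions of one agent differ by nonzero multiples of $u$. Hence she has at most one turn with position in $(tu,(t+1)u]$ for each $t=0,\dots,K-1$, and at most $K$ turns in all.

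\paragraph{Seeds.}
Divide the markets of each group into $D$ fixed \emph{classes} of $G/D$ markets, so that a team has $4D$ classes. A team uses four seeds.
\begin{itemize}
\item The seed $\omega_1$ lets every lot name one market in each class. Let $T_j$ be the set of lots that name market $j$. The seed is \emph{valid} if $|T_j|\le5sD$ for every market.
\item The seed $\omega_2$ chooses one of the $4D$ classes for every lot. The lot is \emph{sent} to the market that it names in this class. The seed is \emph{valid} if at most $2s$ lots are sent to each market.
\item Each of $\omega_3$ and $\omega_4$ places every lot in one of $N/K^2$ \emph{cells}, and is \emph{valid} if no cell has more than $2K^2$ lots. Groups of type S use the cells of $\omega_3$, and groups of type L use those of $\omega_4$.
\end{itemize}
The \emph{region} of a group is the set of lots sent to its markets. The four regions partition $[N]$. We write $H$ for the region of the target of the group under discussion.

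Given valid seeds and the reports of a team, we carry out the following simulation, first for the groups of type S and then for those of type L. It does not yet allocate anything.

\paragraph{Runs.}
For every market $j$ and every interval $I$ there is one \emph{run}. It starts with the set $R$ of lots in $I$ that are sent to $j$. In a group of type L, we first withdraw from $R$ all lots in cells reserved by the group that targets it; reservations are defined below. While $|R|>u$, the picker in position $p=|R|$ removes her best lot from $R$. We say that this turn is \emph{played in $I$}, and we call the removed lot its \emph{pick}. For a turn played in $I$ we use the following notation:
\begin{itemize}
\item $R$ is the set from which the pick is made;
\item $Q$ is the set of all lots in $[N]$ that every earlier picker of this run ranks worse than her own pick;
\item $Y$ is the set of lots in $Q$ that the current picker ranks better than her pick.
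\end{itemize}
Note that $R\subseteq Q$. The sets $Y$ of one run are pairwise disjoint, since the lots of $Y$ leave $Q$ after the turn. An \emph{outside option} of the turn is a set of $C$ lots of $Q\cap I\cap H$ that lie in one cell.

\paragraph{Reservations.}
The \emph{list} of a turn played in $I$ consists of the cells that contain an outside option with strictly smaller disutility than the pick. The cells are sorted by the disutility of their best option, with ties broken by index. If the turn is not played in $I$, its list is empty.

We go through the agents of the group in increasing order. Each agent makes $K$ \emph{requests} for each of her turns and each interval, in a fixed order. A request \emph{reserves} the first cell on its list that has not yet been reserved in this group, if there is one. There are at most $2sK^{17}$ requests per market and at most $NK^{17}$ per group.

\subsection{Choosing the Seeds}

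We measure the quality of the seeds by four numbers $\delta_1,\dots,\delta_4$. The number $\delta_\ell$ depends only on the team's reports and on $\omega_1,\dots,\omega_\ell$.

\begin{itemize}
\item Choose some pickers of market $j$ and one lot for each of them. The set of lots that each chosen picker ranks worse than her lot is a \emph{tail} of $j$. Every set $Q$ above is a tail. For $H'\subseteq[N]$, market $j$ is \emph{misleading for $H'$} if there are a tail $Q$, an interval $I$ and a position $p>u$ with
\[
|Q\cap I\cap H'\cap T_j|\ge\frac{pD}{4}\qquad\text{and}\qquad|Q\cap I\cap H'|<\frac{pN}{128s}.
\]
Let $\delta_1$ be the maximum, over all groups and all $H'$, of the number of markets misleading for $H'$, divided by $\gamma G$.

\item Take an interval $I$ and a set $W\subseteq T_j$ with $|W|\le u/K$. Consider the run that starts with exactly the lots of $I\setminus W$ sent to $j$, provided that there are at most $2s$ of them. Market $j$ is \emph{unlucky} if some such run has a played turn, in position $p$ say, with $|Q\cap I\cap H\cap T_j|<pD/4$. Let $\delta_2$ be the maximum, over all groups, of the number of unlucky markets, divided by $\gamma G$.

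\item A request is \emph{narrow} if its turn is played and $|Y|\le N/\sqrt s$. Let $\mu$ be the largest number of narrow requests of a group that can be matched to distinct cells so that each cell contains at least $C$ lots of the set $Y$ of its request. Let $\delta_3$ be the maximum of $\mu/F$ over the groups of type S, and let $\delta_4$ be the same for type L.
\end{itemize}

The next two lemmas are proved in the appendix. They say that each $\delta_\ell$ is stable, that it is rarely large, and that the event of its being large depends on little information about the reports.

\begin{lemma}\label{lem:stable}
For fixed valid seeds, changing one report changes each $\delta_\ell$ by at most $1/g$.
\end{lemma}

\begin{lemma}\label{lem:rare}
Fix $\ell\in[4]$ and valid seeds $\omega_1,\dots,\omega_{\ell-1}$. Let $\Omega$ be the set of valid seeds $\omega_\ell$. For a profile $\bv$ of one team, let $B(\bv)=\{\omega_\ell\in\Omega:\delta_\ell\ge1\}$. Then $\Omega\ne\emptyset$, and there is $\Lambda\ge K$ such that $|B(\bv)|\le e^{-\Lambda}|\Omega|$ for all $\bv$ and there are at most $e^{\Lambda^2/1000}$ distinct sets $B(\bv)$.
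\end{lemma}

A \emph{tournament} is a directed graph in which, of any two distinct vertices, exactly one beats the other. No vertex beats itself.

\begin{lemma}\label{lem:tournament}
In the setting of Lemma \ref{lem:rare}, there is a tournament with vertices labelled by elements of $\Omega$ such that, for any eight sets of the form $B(\bv)$, some vertex beats every vertex whose label lies in their union.
\end{lemma}

\begin{proof}
Let $q=\lfloor e^{\Lambda/2}\rfloor$ and $k=\lceil\Lambda/200\rceil$. Label $q$ vertices independently and uniformly from $\Omega$. The probability that some set $B(\bv)$ contains the labels of $k$ vertices is at most
\[
e^{\Lambda^2/1000}q^ke^{-\Lambda k}\le e^{\Lambda^2/1000-\Lambda^2/400}<1 .
\]
Fix a labelling for which this does not happen. As in \cite{Erdos}, orient all pairs at random. The probability that some set of $8k$ vertices is not beaten by a common vertex is at most $q^{8k}(1-2^{-8k})^{q-8k}$. This is less than $1$, because $2^{8k}\le e^{\Lambda/10}$ and $\Lambda$ is large.
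\end{proof}

\begin{lemma}\label{lem:select}
There is a rule that, given the reports of all teams, assigns to each team four valid seeds and two integers $a,b\in\{0,\dots,g\}$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item The sixteen intervals $\langle a,b\rangle$ partition $[N]$.
\item The seeds of a team do not depend on the reports of its members.
\item If one member of a team changes her report, the numbers $a$ and $b$ of her team change by at most $1$ each.
\item Every team with a nonempty interval has $\delta_1,\delta_2,\delta_3,\delta_4<2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Place the teams at the leaves of a complete binary tree of depth $4$, and proceed from the root. Consider a node at depth $\ell-1$. Inductively, all teams below it share the seeds $\omega_1,\dots,\omega_{\ell-1}$, and these depend only on the reports of agents who are not below it. Fix the tournament of Lemma \ref{lem:tournament} for these seeds.

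Write $\bv=(\bv^0,\bv^1)$ for the reports below the two children of the node. Each child has at most eight teams. Let $f_0(\bv^1)$ be a vertex that beats every vertex whose label gives $\delta_\ell\ge1$ to some team of child $1$ at $\bv^1$. Define $f_1(\bv^0)$ symmetrically. The teams of child $0$ receive the label of $f_0(\bv^1)$ as their seed $\omega_\ell$, and the teams of child $1$ receive the label of $f_1(\bv^0)$. This continues the induction and proves (ii).

For $r\in\{0,1\}$, let $E_r$ be the set of profiles $\bv$ at which some team of child $r$ has $\delta_\ell\ge2$ under the seed that it receives. We claim that any $\bv\in E_0$ and $\bw\in E_1$ differ in more than $g$ reports. Suppose not. By Lemma \ref{lem:stable}, the label of $f_0(\bv^1)$ gives $\delta_\ell\ge1$ to some team of child $0$ at $\bw^0$. Hence $f_1(\bw^0)$ beats $f_0(\bv^1)$. By the symmetric argument, $f_0(\bv^1)$ beats $f_1(\bw^0)$, which is a contradiction.

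Let $\varphi$ be the smaller of $g$ and the least number of reports in $\bv$ that must be changed to reach $E_0$, with $\varphi=g$ if $E_0=\emptyset$. Then $\varphi=0$ on $E_0$ and $\varphi=g$ on $E_1$. Moreover, one agent below the node changes $\varphi$ by at most $1$. Attach $\langle0,\varphi\rangle$ to child $0$ and $\langle\varphi,g\rangle$ to child $1$.

For a team, let $a$ be the largest left endpoint and $b$ the smallest right endpoint of the four intervals attached along its path. Then $\langle a,b\rangle$ is the intersection of these intervals, and (i), (iii) and (iv) follow.
\end{proof}

\subsection{Proof of Theorem \ref{thm:partial}}

We now define the partial mechanism. Apply Lemma \ref{lem:select}, and run the simulation of each team with its seeds. Consider a team with numbers $a$ and $b$. Market $j$ of each group works on the interval $I_j=\langle a_j,b_j\rangle\subseteq\langle a,b\rangle$, where $a_j$ is $a$ rounded up, and $b_j$ is $b$ rounded down, to an integer congruent to $j$ modulo $h$. A turn of market $j$ is \emph{live} if it is played in $I_j$. For a live turn, the sets $R$ and $Q$, the pick and the outside options are those of the run for $I_j$.

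An agent is \emph{excused}, and receives nothing, if one of the following holds.
\begin{enumerate}[label=(X\arabic*)]
\item For one of her markets $j$, the interval $I_j$ is not the same for all her possible reports, the other reports being fixed.
\item One of her live turns, in market $j$ and position $p$, has $|Q\cap I_j\cap H|<pN/(128s)$.
\item The earlier agents of her group have reserved more than $N/K^5$ cells.
\item Her group has type S, and some lot sent to one of her markets lies in a cell reserved by the group that targets hers.
\end{enumerate}
Otherwise her menu consists of all bundles formed as follows. For each live turn, she takes either one lot of $R$, or an outside option in a cell that no earlier agent of her group has reserved. Different turns must use different cells. The parts chosen for different turns are disjoint, so their disutilities add up.

Call a bundle of the menu \emph{normal} if each live turn contributes either its pick or an outside option in a cell that she has reserved herself. She receives a normal bundle of least disutility, chosen by a fixed rule.

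\begin{claim}
The partial mechanism is truthful.
\end{claim}

\begin{proof}
We first show that an agent cannot influence whether she is excused, or her menu. Her team's seeds do not depend on her report, and neither does (X1). If (X1) does not hold, her intervals $I_j$ are fixed as well.

The starting sets of the runs of a group do not depend on the reports of that group, and the pickers of every run act in increasing order. So her report affects neither her live turns, nor their sets $R$ and $Q$, nor the requests of earlier agents. This covers (X2), (X3) and the menu. For (X4), suppose that she belongs to $S_1$; the case of $S_2$ is symmetric. The group that targets hers is $L_2$, and its reservations depend only on the seeds and on the reports of $S_2$ and $L_2$.

It remains to show that some normal bundle is optimal in the whole menu. Consider the list of a live turn, and delete the cells reserved by earlier agents. After her $K$ requests for this list, she has reserved the first $K$ remaining cells, or all of them if there are fewer. Now take an optimal bundle and modify it one turn at a time. If the part chosen for the turn is not strictly better than the pick, replace it by the pick. Otherwise it is an outside option whose cell remains on the list. If this cell is not among the first $K$, then one of the first $K$ is unused by her other turns, and she can switch to the best option in that cell. The result is normal, and its disutility has not increased.
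\end{proof}

\begin{claim}
The bundles are disjoint.
\end{claim}

\begin{proof}
A team allocates only lots of its own interval, so it suffices to consider one team. Its picks are distinct, because each lot is sent to one market and only one run of each market is used. Outside options taken within one group lie in different cells. Outside options taken by different groups lie in different regions.

Finally, suppose that a lot $x$ is allocated in an outside option. Then $x$ lies in a cell reserved by the taker's group, and it is sent to a market of the target group. If the target has type L, then $x$ was withdrawn from that market. If the target has type S, then all pickers of that market are excused by (X4). In either case $x$ is not allocated as a pick.
\end{proof}

\begin{claim}
Every agent $i$ has $v_i(A_i)\le51200\,(K/N)\,v_i([N])$.
\end{claim}

\begin{proof}
We may assume that she is not excused, and it suffices to find one such bundle in her menu. Let $c_1\ge\dots\ge c_N$ be her disutilities for the lots, and let $\beta=N/(256K)$.

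We choose an outside option for each live turn in succession. Suppose that the position of the turn lies in $(tu,(t+1)u]$; here $t\ge1$. Since (X2) does not hold,
\[
|Q\cap I_j\cap H|\ge\frac{tuN}{128s}=4t\beta .
\]
Delete from this set her $t\beta$ worst lots of $[N]$. Delete also the lots in cells that earlier agents have reserved or that she has already used. Since (X3) does not hold, there are at most $(N/K^5+K)\cdot2K^2\le\beta$ such lots. At least $2\beta>CN/K^2$ lots remain, so some cell contains $C$ of them. They form an admissible outside option with disutility at most $Cc_{t\beta}$.

Each value of $t$ occurs at most once, and $\beta\sum_{t\ge1}c_{t\beta}\le v_i([N])$. The total disutility is therefore at most $Cv_i([N])/\beta$, as required.
\end{proof}

The three claims above did not use the quality of the seeds. It matters only for the last one.

\begin{claim}
Each team leaves at most $3N/K$ lots of its interval unallocated.
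\end{claim}

\begin{proof}
We may assume that the interval is nonempty, so that $\delta_1,\dots,\delta_4<2$.

We first count the cells reserved by one group. If a request reserves a cell, then this cell contains an outside option that is strictly better than the pick, and all $C$ lots of this option lie in $Y$. So narrow requests reserve at most $\mu<2F$ cells. The sets $Y$ of one run are disjoint, so at most $\sqrt s$ turns of a run have $|Y|>N/\sqrt s$. The remaining requests therefore reserve at most $Kg^2G\sqrt s=NK^{17}/(4\sqrt s)\le F$ cells. Thus a group reserves at most $3F$ cells, and (X3) never holds. The reserved cells contain at most $6NK^{-8}$ lots for a group of type S, and at most $6NK^{-88}$ lots for a group of type L.

Call a market \emph{spoiled} if it causes (X1), (X2) or (X4) for one of its pickers. We count the spoiled markets of one group.

\medskip\noindent\textbf{Case 1: (X1).} By Lemma \ref{lem:select}(iii), the index $j$ is congruent modulo $h$ to one of $a-1$, $a$, $b$, $b+1$. There are at most $4G/h=4K^{-4}G$ such markets.

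\medskip\noindent\textbf{Case 2: (X2).} Suppose that at most $u/K$ lots were withdrawn from the run and that the market is not unlucky. Then the turn in (X2) has $|Q\cap I_j\cap H\cap T_j|\ge pD/4$, so the market is misleading for $H$. Hence the number of markets in this case is at most
\[
\frac{6NK^{-8}}{u/K}+2\gamma G+2\gamma G=(12K^{-6}+4K^{-4})\,G .
\]

\noindent\textbf{Case 3: (X4).} The group has type S, and each lot is sent to one market. So there are at most $6NK^{-88}=24K^{-8}G$ such markets.

\medskip
A group thus has at most $9K^{-4}G$ spoiled markets. Each has $2s$ pickers, and each picker has at most $K$ turns. So the excused agents of the team have $O(N/K^3)$ turns in total.

Now let $x\in\langle a,b\rangle$ be unallocated, and let $j$ be the market to which it is sent. One of the following holds.
\begin{itemize}
\item The lot $x$ is outside $I_j$. It is then within $hN/g$ of an end of $\langle a,b\rangle$, which accounts for at most $2N/K^4$ lots.
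\item It was withdrawn from a market of type L. This accounts for $O(N/K^8)$ lots.
\item It is the pick of an excused agent. This accounts for $O(N/K^3)$ lots.
\item It is a pick that was replaced by an outside option. Each replacement uses its own reserved cell, so this accounts for $O(N/K^{10})$ lots.
\item It is left at the end of the run. This accounts for at most $Gu=N/(2K)$ lots in each of the four groups.
\end{itemize}
The total is $2N/K+O(N/K^3)\le3N/K$.
\end{proof}

The sixteen intervals partition $[N]$, so at most $48N/K$ lots are unallocated. This completes the proof of Theorem \ref{thm:partial}.

\section{Conclusion}

With polynomially many bads, a deterministic truthful mechanism can guarantee Hill's share and the MinMaxShare up to a constant factor. Several questions remain open. We do not know whether one constant works for all $m$. Our ratio grows with $\log m/\log n$, and Theorem \ref{thm:main} says nothing when $n$ is fixed and $m$ tends to infinity. The constant $\kappa$ is far too large for practical use, and the seeds are chosen by a search over exponentially large tournaments, so a simple polynomial-time mechanism would be valuable. Finally, our agents compare one lot with a set of lots, and it would be interesting to know whether rankings of the bads alone suffice.

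\appendix
\section*{Appendix}
\section{Missing Proofs in Section \ref{sec:partial}}

\subsection{Proof of Lemma \ref{lem:stable}}

Whether a market is misleading for a given $H'$, and whether it is unlucky, depends on the reports only through the rankings of its pickers. An agent is a picker in at most $K$ markets. So $\delta_1$ and $\delta_2$ change by at most $K/(\gamma G)\le1/g$.

Changing one request changes $\mu$ by at most $1$. Within her own group, an agent affects the runs of at most $K$ markets, and hence at most $2sK^{18}\le F/g$ requests. The only other effect is that of an agent of type S on the target group, through the reserved cells.

Changing the list of one request changes the final set of reserved cells by at most two cells. To see this, run the two reservation processes side by side. Just after the changed request, their reserved sets differ in at most two cells. Suppose that a later request behaves differently in the two processes. Among the one or two cells that it reserves, the one that comes first on its list was already reserved in the other process. This cell leaves the symmetric difference, and at most one cell enters it. So the difference never grows.

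An agent of type S affects at most $2K^{98}$ lists. She therefore changes the status of at most $4K^{98}$ cells, which contain at most $8K^{100}$ lots. This affects at most $8K^{100}$ markets of the target group, and hence at most $16K^{517}$ of its requests. This number is less than $NK^{-90}/g$, which proves the lemma.

\subsection{Proof of Lemma \ref{lem:rare}}

Draw $\omega_\ell$ by making all its choices independently and uniformly. The expected size of $T_j$ is $4sD$. For valid $\omega_1$, the expected number of lots sent to a market is at most $5s/4$. The expected size of a cell is $K^2$. By the Chernoff bound and a union bound, $\omega_\ell$ is valid with probability at least $\frac12$. The definition of $\delta_\ell$ also makes sense for invalid $\omega_\ell$. So in each case it suffices to show that $\Pr[\delta_\ell\ge1]\le\frac12e^{-\Lambda}$ and to count the sets $B(\bv)$. We use repeatedly that $\ln N=o(K)$.

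\medskip\noindent\textbf{Case 1: $\ell=1$, with $\Lambda=NK^4$.}
If $\delta_1\ge1$, then there are a group, a set $H'$ and a set $J$ of $\gamma G$ markets that are misleading for $H'$, with witnesses $(Q_j,I^j,p_j)$ for $j\in J$. The number of choices for these data is at most
\[
4\cdot2^N\cdot2^G\cdot\big((N+1)^{2s}\cdot g^2\cdot2s\big)^G\le e^{KN}.
\]
Fix a choice in which each set $U_j=Q_j\cap I^j\cap H'$ has fewer than $p_jN/(128s)$ lots. Put
\[
Z=\sum_{j\in J}|U_j\cap T_j|\qquad\text{and}\qquad z=\sum_{j\in J}\frac{p_jD}{4}\ge\frac{\gamma GuD}{4}=\frac{NK^5}{8}.
\]
A lot names exactly one market in each class. So $Z$ is a sum of independent $0/1$ variables, one for each lot and class. A lot names a given market with probability $4sD/N$, so $\mathbb{E}Z\le z/8$. The data are witnesses only if $Z\ge z$, which has probability at most $(e/8)^z\le e^{-z}$. Hence $\Pr[\delta_1\ge1]\le e^{KN-NK^5/8}\le\frac12e^{-\Lambda}$.

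The set $B(\bv)$ is determined by the rankings of at most $4N/K$ agents. So there are at most $(N!)^{4N/K}\le e^{N^2}\le e^{\Lambda^2/1000}$ such sets.

\medskip\noindent\textbf{Case 2: $\ell=2$, with $\Lambda=NK^{-829}$.}
Fix a market $j$, an interval $I$, a set $W\subseteq T_j$ with $|W|\le u/K$, and positions $p_0\ge p>u$. We bound the probability that the run starts with exactly $p_0$ lots and has $|Q\cap I\cap H\cap T_j|<pD/4$ in position $p$.

Start with $Q=[N]$, and let the pickers in positions $p_0,\dots,p+1$ act in turn. Each inspects the lots of $(Q\cap I\cap T_j)\setminus W$ from best to worst, revealing their classes under $\omega_2$, until she finds a lot that is sent to $j$. She picks it, and $Q$ is updated. If the run starts with exactly $p_0$ lots, this process reproduces it, because $R\subseteq Q$. In particular, if some picker finds no lot, the event does not occur.

Every inspected lot leaves $Q$. So, conditionally on what has been revealed, the lots in the final set $U=(Q\cap I\cap T_j)\setminus W$ have independent uniform classes. Let $Z_1$ be the number of these lots that are sent to $j$, and let $Z_2=|U\cap H|$. A lot of $U$ is sent to $j$ with probability $1/(4D)$ and lies in $H$ with probability $1/4$, and these events are disjoint. Therefore
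\[
\mathbb{E}\Big[2^{Z_1}\Big(1-\frac1D\Big)^{Z_2}\Big]=\Big(1+\frac1{4D}-\frac1{4D}\Big)^{|U|}=1 .
\]
On our event, $Z_1=p$ and $Z_2<pD/4$. Since $(1-1/D)^D\ge1/4$, the variable in brackets is then at least $2^{p/2}$. By Markov's inequality the event has probability at most $2^{-u/2}$. A union bound shows that market $j$ is unlucky with probability at most
\[
g^2\,(5sD+1)^{u/K}\,(2s)^2\,2^{-u/2}\le1/N .
\]

The expected number of unlucky markets in a group is thus at most $1$. Whether $j$ is unlucky depends only on the classes of the lots in $T_j$, and each lot names $D$ markets of the group. By McDiarmid's inequality, the group has at least $\gamma G$ unlucky markets with probability at most
\[
\exp\Big(-\frac{2(\gamma G-1)^2}{ND^2}\Big)\le\exp\Big(-\frac{\gamma^2N}{16s^2D^2}\Big)\le\exp\Big(-\frac{NK^{-828}}{16}\Big).
\]
Summing over the four groups gives $\Pr[\delta_2\ge1]\le\frac12e^{-\Lambda}$.

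The set $B(\bv)$ is determined by the way in which the pickers of each market $j$ rank the lots of $T_j$. A team has $2N$ turns, and $|T_j|\le5K^{410}$. So there are at most $e^{NK^{411}}$ such sets. This suffices, as $NK^{411}=K^{2911}$ and $\Lambda^2=K^{3342}$.

\medskip\noindent\textbf{Case 3: $\ell\in\{3,4\}$, with $\Lambda=F/2$.}
Here $s$ and $F$ are those of type S if $\ell=3$, and those of type L if $\ell=4$. In both cases the runs of the two relevant groups are determined by the reports and the earlier seeds. So their sets $Y$ do not depend on $\omega_\ell$.

Suppose that a group has $\mu\ge F$. Then there are $F$ narrow requests, $F$ distinct cells, and $C$ lots from the set $Y$ of each request that all lie in the corresponding cell. These $CF$ lots are distinct. The union bound shows that this has probability at most
\[
\Big(NK^{17}\cdot N\cdot\Big(\frac{N}{\sqrt s}\Big)^{C}\Big(\frac{K^2}{N}\Big)^{C}\Big)^{F}\le\big(K^{5017-38C}\big)^F\le e^{-F}.
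\]
Hence $\Pr[\delta_\ell\ge1]\le2e^{-F}\le\frac12e^{-\Lambda}$.

For each turn of the two groups and each interval, record the set $Y$ if the corresponding requests are narrow, and the empty set otherwise. These records determine $B(\bv)$. There are at most $Ng^2$ records, each with at most $(N+1)^{N/\sqrt s}$ possible values. So there are at most $\exp(N^2K^{17}/\sqrt s)$ sets $B(\bv)$. Since $\Lambda^2=N^2K^{20}/(4\sqrt s)$, this is at most $e^{\Lambda^2/1000}$, which completes the proof.

\end{document}
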